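# Exact Conductance and Critical Anisotropy of Quantum Hall Meron Pairs in a Constriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a double-layer quantum Hall system at $\nu_T=1$, a parallel field orients the linearly confined meron pairs that carry charge. We derive their conductance through a constriction from the guiding-center dynamics of the two merons, with no assumed transmission coefficient and no harmonic approximation. The result is exact quantum mechanically for a long channel, and classically for convex-concave constrictions of any length. For a hard-wall channel we obtain the quantum conductance in closed form near the commensurate-incommensurate transition. Its dependence on the field angle $\psi$ is an exponential cusp that crosses over to $1/\cos^2\psi$, replacing the earlier estimate $1/\cos\psi$. The anisotropy is activated, with a barrier that stays finite at the transition. For previously proposed parameters, the model gives an anisotropy above $10^4$.

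---

Charge added to a quantum Hall ferromagnet need not take the form of a single electron. Exchange can spread it over a smooth texture, such as the Skyrmion of a single layer [1]. A texture has a size and a shape, and both should matter when it passes through an opening no larger than itself.

Double layers at total filling $\nu_T=1$ offer a texture whose shape can be controlled. It consists of two merons of charge $e/2$ and opposite vorticity, joined by a domain-wall string [2]. A parallel field $B_\parallel$ lowers the tension of a string lying along it, and this tension vanishes at the commensurate-incommensurate transition [2,3]. Read [4] found the energy of the linearly confined meron pair (LMP) at fixed orientation and noted that its ends move as lowest-Landau-level particles.

Moon and Mullen [5] proposed detecting the LMP by rotating $B_\parallel$ relative to a constriction. They estimated the transmission by counting the configurations that fit the opening, using a harmonic expansion of the energy and an assumed angle-independent transmission coefficient. Near the transition they obtained a $1/\cos\psi$ law. Later work has addressed the anisotropic resistance of the soliton lattice [6] and barrier crossing by single merons [7]. Two-particle scattering has also been analyzed in quadratic saddles, where the center of mass separates [8]. To our knowledge, the conductance of the confined pair has not been derived from its dynamics.

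In this paper we carry out that derivation. We first show that the conductance is an internal partition function of the pair at the center of the constriction. We then evaluate it, including quantum effects, in the critical region of the hard-wall geometry of Ref. [5]. This gives our main result, Eq. (10). Finally we bound the anisotropy at arbitrary field and temperature.

Let the merons sit at $\mathbf R\pm\mathbf r/2$, with $\mathbf R=(X,Y)$ and $\mathbf r=(x,y)$. The current flows along $y$, and $B_\parallel$ makes an angle $\psi$ with the $x$ axis. By symmetry we may take $0\le\psi\le\pi/2$. Adding a gate potential to the pair energy of Refs. [4,5] gives

$$
H=U(r)-\rho T_0(x\cos\psi+y\sin\psi)+\Phi,\qquad U(r)=T_0r+\frac Cr,
\tag{1}
$$

where $\Phi=\frac12[V(\mathbf R+\mathbf r/2)+V(\mathbf R-\mathbf r/2)]$. Here $V$ is the gate energy of a full electron charge, $T_0$ is the zero-field tension, $\rho=B_\parallel/B_\parallel^c$, and $C=e^2/4\epsilon$. The pair has length $R_0=(C/T_0)^{1/2}$ at zero field and $R_c=R_0/\sqrt{1-\rho}$ in general.

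Each meron is a guiding center of charge $e/2$. With $\ell$ the magnetic length,

$$
[X,Y]=i\ell^2,\qquad [x,y]=i\lambda^2,\qquad \lambda=2\ell .
\tag{2}
$$

In the quantum problem $r$ means the operator $(x^2+y^2)^{1/2}$, whose eigenvalues $\lambda\sqrt{2m+1}$ are at least $\lambda$.

We treat the pairs as dilute and independent, at temperature $T=1/\beta$. Their fugacity $z$ includes the core energies. It is fixed by the reservoirs and does not depend on $\psi$. The conductance $G$ below is that of the pairs, excluding the quantized background.

Consider first a long channel with reflectionless contacts [9]. Let $V=V(x)$ be even and convex and grow faster than linearly, with a hard wall as a limiting case. Then $X$ is conserved, and each internal level forms a subband $\varepsilon_n(X)$. Since $\Phi$ is even and convex in $X$, it cannot decrease with $|X|$. By the min-max principle, neither can $\varepsilon_n(X)$.

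Each subband therefore has a single forward branch, $X>0$. It has velocity $\ell^2\varepsilon_n'/\hbar$ and $dX/2\pi\ell^2$ states per unit length. The derivative $\varepsilon_n'$ converts the current into an energy integral, so the subband contributes $G_0=e^2/2\pi\hbar$ times the occupation of its bottom. In the dilute limit,

$$
\begin{gathered}
G=G_0\,z\,Z(\psi),\qquad Z=\mathrm{Tr}\,e^{-\beta h},\\
h=U(r)-\rho T_0(x\cos\psi+y\sin\psi)+V(\mathbf r/2).
\end{gathered}
\tag{3}
$$

For classical drift, Eq. (3) also holds for constrictions of finite length, with $\mathrm{Tr}\to\int d^2r/2\pi\lambda^2$. Suppose that $V(-\mathbf r)=V(\mathbf r)$, that $V_{xx}>0$ and $V_{yy}\le0$, and that the second derivatives are bounded. Place ideal contacts at $Y=\pm Y_0$, and assume that $e^{-\beta H}$ is integrable between them. An example is $V=kx^2/2-g\sqrt{y^2+y_0^2}$ with $0\le g<2T_0(1-\rho)$.

For each $\mathbf r$, the function $\Phi(X,Y)$ is even in $\mathbf R$, strictly convex in $X$ and concave in $Y$. The drift equations are $\hbar\dot X=-\ell^2\Phi_Y$ and $\hbar\dot Y=\ell^2\Phi_X$. The tangent-line inequalities in $X$ and $Y$ then give

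$$
\frac{\hbar}{\ell^2}\frac{d(XY)}{dt}=X\Phi_X-Y\Phi_Y\ \ge\ \Phi(X,0)-\Phi(0,Y)\ \ge0,
\tag{4}
$$

with strict positivity for $X\ne0$. Monotonicity of this kind is known for convex-concave Hamiltonians [10]. What matters here is that it holds whatever $\mathbf r(t)$ does.

A pair that crosses $Y=0$ at $X\neq0$ thus has $XY<0$ at all earlier times and $XY>0$ at all later times, so it crosses only once. The Gibbs measure between the contacts is finite and conserved. Hence almost every such pair comes from one contact and reaches the other. Wigner's one-way flux [11] is therefore the exact transmitted flux:

$$
J=z\int\!\frac{d^2r}{2\pi\lambda^2}\int_0^\infty\!\frac{dX}{2\pi\hbar}\,\frac{\partial H}{\partial X}\,e^{-\beta H}\Big|_{Y=0}=\frac{zZ}{2\pi\hbar\beta}.
\tag{5}
$$

Since $G=e^2\beta J$, Eq. (3) follows. It extends the activated conductance of a point charge at a saddle [12] to a pair whose internal and overall motions do not separate.

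The sense of the classical anisotropy is independent of the form of $U$. Let $V$ also be even in $x$, and write $\mathbf r=r(\cos\alpha,\sin\alpha)$. The factor $M=e^{-\beta V(\mathbf r/2)}$ increases with $\alpha$ in the first quadrant, where $V_x>0$ and $V_y\le0$. Shifting the angular variable before differentiating, and folding onto that quadrant, we find

$$
\frac{dZ}{d\psi}=\int_0^\infty\!\frac{r\,dr}{\pi\lambda^2}\,e^{-\beta U}\!\int_0^{\pi/2}\!d\alpha\,\frac{\partial M}{\partial\alpha}\,(\cosh q_--\cosh q_+),
\tag{6}
$$

where $q_\pm=\beta\rho T_0r\cos(\alpha\pm\psi)$. Because $q_-^2-q_+^2$ is proportional to $\sin2\alpha\sin2\psi$, the conductance increases strictly from $\psi=0$ to $\pi/2$ whenever $\rho>0$.

We now turn to the quantum problem in a long hard-wall channel. Let $W$ be the width available to the meron centers, called $W_e$ in Ref. [5]. Then $h$ acts on wave functions supported in $|x|\le W$, with $y=-i\lambda^2\partial_x$. The estimate of Ref. [5] weights each configuration by $W-|x|$, the room left for its center of mass. That factor belongs to the density of pairs. It is absent from the current, which flows along the walls.

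Three tools are needed. The first is the identity, valid for any $s>0$,

$$
U(r)=\frac{2C}{s}+\tau r+\frac{C(r-s)^2}{s^2r},\qquad \tau=T_0-\frac{C}{s^2}.
\tag{7}
$$

The second is the operator inequality

$$
r\ \ge\ |x|\cos\theta+|y|\sin\theta,\qquad 0\le\theta\le\pi/2 .
\tag{8}
$$

To see it, call the right side $S$. The triangle and Cauchy-Schwarz inequalities give $\|S\phi\|\le\|r\phi\|$ for every $\phi$, and the square root is operator monotone [13].

The third is the Golden-Thompson bound [13]. For any operator $\mathcal H\ge f_1(x)+f_2(y)$ in the channel,

$$
\mathrm{Tr}\,e^{-\mathcal H}\le\int_{-W}^{W}\!dx\int\!\frac{dy}{2\pi\lambda^2}\,e^{-f_1(x)-f_2(y)},
\tag{9}
$$

where the wall is obtained as a limit of steep potentials.

A string lying along the channel has tension $T_0\delta$, with $\delta=1-\rho\sin\psi$. The critical region is $\delta\to0$. There we find

$$
\boxed{\;G\simeq\frac{G_0z}{4\pi\ell^2}\int_{-W}^{W}\!dx\;D(x)\,K_1\!\big(2\beta T_0\delta\,D(x)\big)\,e^{\beta\rho T_0x\cos\psi}\;}
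\tag{10}
$$

where $D(x)=[(R_0^2+x^2/2)/\delta]^{1/2}$ and $K_1$ is a modified Bessel function. The ratio of the two sides tends to one as $\delta\to0$ with $\beta^2\delta$ bounded and $W,\ell,T_0,C$ fixed. This covers fixed temperature as well as temperatures falling like $\sqrt\delta$. The width need not be large compared with $\ell$.

To prove Eq. (10), set $L=1/(\beta T_0\delta)$ and $b=\beta\rho T_0W\cos\psi$. The hypothesis implies that $L\to\infty$ while $\beta/L$ stays bounded. So does $b$, because $\rho\cos\psi\le\sqrt{2\delta}$. It suffices to consider sequences along which $\beta/L$ and $b$ converge.

Let $h_p$ denote $h$ after the unitary shift $y\to p+y$, and let $\chi$ be the function equal to one on $[-W,W]$. Plancherel's theorem gives

$$
Z=\int\frac{dp}{2\pi\lambda^2}\,n(p),\qquad n(p)=\langle\chi|e^{-\beta h_p}|\chi\rangle .
\tag{11}
$$

Up to normalization, $n$ is the thermal distribution of $y$. Equation (8) implies $\beta h\ge-b$, so $0\le n\le2We^{b}$.

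After the shift, $r^2=p^2(1+t)$ with $t=2y/p+(x^2+y^2)/p^2$. Take a smooth $\phi$ supported inside the channel. Then $\|t^k\phi\|=O(p^{-k})$ as $p\to+\infty$. For all real $t\ge-1$, the function $\sqrt{1+t}$ differs from $1+t/2-t^2/8$ by at most a constant times $|t|^3$. Hence, in norm,

$$
r\phi=\Big(p+y+\frac{x^2}{2p}\Big)\phi+O(p^{-2}).
$$

Now use Eq. (7) with $s=p$. Since $|r-p|\le p|t|$ and $r\ge\lambda$, its last term contributes at most $C\|t^2\phi\|/\lambda=O(p^{-2})$. Therefore

$$
h_p\phi=\Big[T_0\delta(p+y)-\rho T_0x\cos\psi+\frac{C+T_0x^2/2}{p}\Big]\phi+O(p^{-2}).
\tag{12}
$$

Put $p=\eta L$ with fixed $\eta>0$. After multiplication by $\beta$, the remainder and the term $y/L$ both vanish. Thus $\beta h_p\phi\to w\phi$, where $w$ is the limit of the bounded function

$$
\eta+\frac{D(x)^2}{\eta L^2}-\beta\rho T_0x\cos\psi .
\tag{13}
$$

It follows that

$$
(\beta h_p-i)^{-1}(w-i)\phi-\phi=(\beta h_p-i)^{-1}(w-\beta h_p)\phi\to0 .
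$$

The vectors $(w-i)\phi$ are dense, so the resolvents converge strongly. Bounded continuous functions of the operators then converge strongly too [14]. Given the common lower bound on the spectra, this includes the exponential. We conclude that $n(\eta L)\to\int dx\,e^{-w}$. Dominated convergence now handles any range $0<\eta<\eta_0$, and it shows that $Z/L$ is bounded away from zero.

It remains to exclude weight at large or negative $\eta$. Define $\mathcal B=\frac12\beta T_0(|y|-\rho y\sin\psi)\ge0$. Equation (8) gives $\beta h-\mathcal B\ge\mathcal B-b$, so Eq. (9) yields $\mathrm{Tr}\,e^{-\beta h+\mathcal B}=O(L)$. By the Gibbs variational principle,

$$
\langle\mathcal B\rangle\le\ln\frac{\mathrm{Tr}\,e^{-\beta h+\mathcal B}}{Z}=O(1).
\tag{14}
$$

At $y=\eta L$ we have $\mathcal B=\eta/2$ for $\eta>0$ and $\mathcal B\ge|\eta|/2\delta$ for $\eta<0$. Markov's inequality shows that $\eta>\eta_0$ carries a fraction $O(1/\eta_0)$ of $Z$, and $\eta<-\sqrt\delta$ a fraction $O(\sqrt\delta)$. The remaining interval $-\sqrt\delta<\eta<0$ carries $O(\sqrt\delta)$ because $n$ is bounded.

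We may therefore send $\eta_0\to\infty$. The integral $\int_0^\infty d\eta\,e^{-\eta-a^2/\eta}=2aK_1(2a)$, with $a=D/L$, completes the proof of Eq. (10).

Equation (10) has two simple regimes. At fixed temperature and $\delta\to0$, the argument of $K_1$ is small, and

$$
G\simeq\frac{G_0z\,W\,T}{4\pi\ell^2T_0\,(1-\rho\sin\psi)} .
\tag{15}
$$

As $\rho\to1$ we have $\delta\simeq\frac12\cos^2\psi$, so **the divergence is $1/\cos^2\psi$**. At $\psi=0$ the field enters $h$ only through the bounded operator $x$, so $Z(0)$ has a finite positive limit at $\rho=1$. The anisotropy ratio $\mathcal A=G(0)/G(\pi/2)$ therefore vanishes linearly in $1-\rho$.

When the argument of $K_1$ is large, $K_1$ decays exponentially. At $\rho=1$ the integral is then dominated by $x=W$, and

$$
\ln\frac{G}{G_0z}=-\beta T_0\Big(\sqrt{2R_0^2+W^2}-W\Big)|\cos\psi|+\text{logarithmic terms}.
\tag{16}
$$

The activation energy thus has a cusp where the field points along the channel. For $W\ll R_0$ it reduces to Read's fixed-orientation energy $2\sqrt{CT_0\delta}$ [4].

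We next bound the anisotropy without assuming that the field is near its critical value. At low temperature $\mathcal A\propto e^{-\beta\Delta}$, where $\Delta=\varepsilon_0(0)-\varepsilon_0(\pi/2)$ is the difference between the ground-state energies of $h$ at the two angles. For $\psi=0$ and $s\ge R_0$, Eqs. (7) and (8) give

$$
h\ge\frac{2C}{s}-Fx+\tau|y|\sin\theta,\qquad F=\rho T_0-\tau\cos\theta .
\tag{17}
$$

Choose $\theta=0$ and $s=\max(R_0,W)$. Then $F\ge0$ whenever $W\le R_c$, and

$$
\varepsilon_0(0)\ge E_0=
\begin{cases}
2T_0R_0-\rho T_0W, & W\le R_0,\\[2pt]
C/W+(1-\rho)T_0W, & R_0\le W\le R_c .
\end{cases}
\tag{18}
$$

The value $E_0$ is attained classically at $x=W$, $r=s$, so it is the exact classical threshold. In the first case the pair passes by tilting, and in the second by contracting. Applying Eq. (9) to Eq. (17), for any $s$ and $\theta$ with $\tau,F,\sin\theta>0$, also gives

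$$
Z(0)\le\frac{e^{-\beta(2C/s-FW)}}{\pi\lambda^2\beta^2\,\tau F\sin\theta}.
\tag{19}
$$

For $\psi=\pi/2$ we use the trial state $W^{-1/2}\cos(\pi x/2W)\,e^{isx/\lambda^2}$, again with $s\ge R_0$. It has $\langle y\rangle=s$ and $\langle r^2\rangle=s^2+\sigma^2$, where

$$
\sigma^2=W^2\Big(\frac13-\frac{2}{\pi^2}\Big)+\Big(\frac{\pi\lambda^2}{2W}\Big)^2 .
$$

From $r\ge y$ and $\langle r\rangle^2\le\langle r^2\rangle$ we get $s\le\langle r\rangle\le s+\sigma^2/2s$. The lower bound implies $\langle(r-s)^2\rangle\le\sigma^2$. Equation (7) now gives

$$
\varepsilon_0(\pi/2)\le E_1=(1-\rho)T_0s+\frac Cs+\sigma^2\Big(\frac{T_0}{2s}+\frac{C}{\lambda s^2}\Big).
\tag{20}
$$

Hence $Z(\pi/2)\ge e^{-\beta E_1}$ and $\Delta\ge E_0-E_1$. With $s=R_c$, the energy $E_1$ vanishes as $\rho\to1$, so

$$
\liminf_{\rho\to1}\Delta\ \ge\ \frac{e^2}{4\epsilon\,\max(W,R_0)} .
\tag{21}
$$

In the harmonic expansion of Ref. [5], shrinking the pair to any length costs at most $C/R_c$, which goes to zero at the transition. That expansion misses the Coulomb repulsion of two merons forced to within a distance $W$, which is the source of the finite barrier in Eq. (21).

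For a numerical comparison we take the parameters of Ref. [5]: $e^2/\epsilon\ell=130$ K, $T_0\ell=1.6$ K, $\rho=0.9$, $W=5\ell$ and $T=0.3$ K. These give $R_0=4.5\ell$ and $R_c=14.3\ell$. The classical barrier is $E_0-2C/R_c=2.74$ K, whereas the harmonic expansion gives at most $(C/R_c)(1-W/R_c)^2\approx0.96$ K.

In the quantum problem, Eq. (20) with $s=16\ell$ gives $E_1<5.15$ K, so $\Delta>2.15$ K. Equation (19) with $s=5\ell$ and $\cos\theta=0.96$ gives $Z(0)\le e^{-7.24\,\mathrm K/T}/13.5$. Together they prove that

$$
\mathcal A<10^{-4}.
$$

At the critical field the slope of the cusp in Eq. (16) is about $5$ K per radian. The power law (15) requires $\delta\lesssim4\times10^{-4}$ at this temperature, so the exponential regime is the one an experiment should encounter.

These results are exact for the two-meron model (1), which has its own limits. It assumes a straight string, dilute pairs, and a temperature below the meron unbinding scale. It also assumes that the $\nu_T=1$ fluid persists under the gates, so that the string cannot end on an edge. The quantum formulas require a channel longer than the pair, and for shorter constrictions our result is classical. Thermal roughening of very long strings could change the power in Eq. (15). Core overlap [15] will shift the numbers at widths as small as $5\ell$, and other carriers may conduct in the blocked direction.

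In summary, the conductance of meron pairs through a constriction equals $e^2/2\pi\hbar$ times their fugacity times their internal partition function at its center. For a hard-wall channel, Eq. (10) gives this quantity throughout the critical region and replaces the $1/\cos\psi$ estimate. The anisotropy is activated, and its barrier remains finite at the transition. The Arrhenius slope as a function of angle, Eq. (16), measures the string tension against the Coulomb repulsion of two half charges, and so provides a quantitative test of the meron-pair picture.

---

[1] S. L. Sondhi, A. Karlhede, S. A. Kivelson, and E. H. Rezayi, Phys. Rev. B **47**, 16419 (1993).

[2] K. Yang *et al.*, Phys. Rev. Lett. **72**, 732 (1994); K. Moon *et al.*, Phys. Rev. B **51**, 5138 (1995); K. Yang *et al.*, Phys. Rev. B **54**, 11644 (1996).

[3] S. Q. Murphy *et al.*, Phys. Rev. Lett. **72**, 728 (1994).

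[4] N. Read, Phys. Rev. B **52**, 1926 (1995).

[5] K. Moon and K. Mullen, *Anisotropic Transport of Quantum Hall Meron-Pair Excitations*, arXiv:cond-mat/9701224, Eqs. (8)–(11).

[6] A. Fukuda *et al.*, Phys. Rev. Lett. **100**, 016801 (2008).

[7] B. Roostaei, K. J. Mullen, H. A. Fertig, and S. H. Simon, Phys. Rev. Lett. **101**, 046804 (2008).

[8] A. Matthews and N. R. Cooper, arXiv:0906.5537; P. G. Silvestrov, V. Kashcheyevs, and P. Recher, arXiv:2503.20325. The one-particle solution is due to H. A. Fertig and B. I. Halperin, Phys. Rev. B **36**, 7969 (1987).

[9] M. Büttiker, Phys. Rev. B **38**, 9375 (1988).

[10] R. T. Rockafellar, J. Optim. Theory Appl. **12**, 367 (1973).

[11] E. Wigner, Trans. Faraday Soc. **34**, 29 (1938).

[12] D. G. Polyakov and B. I. Shklovskii, Phys. Rev. Lett. **74**, 150 (1995).

[13] For nonnegative operators, $P^2\le Q^2$ implies $P\le Q$: E. Heinz, Math. Ann. **123**, 415 (1951). For self-adjoint operators bounded below, $\mathrm{Tr}\,e^{-P-Q}\le\mathrm{Tr}(e^{-P/2}e^{-Q}e^{-P/2})$: B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 8.

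[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic, 1980), Theorem VIII.20.

[15] L. Brey, H. A. Fertig, R. Côté, and A. H. MacDonald, Phys. Rev. B **54**, 16888 (1996).
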